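# The Indexed Cartier Transform for All Logarithmic Crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fersi's indexed logarithmic Cartier transform is defined for a log smooth morphism of Cartier type whose base has a log flat $p$-adic lifting. It applies to connections whose $p$-curvature carries divided powers. We extend it to all quasi-coherent crystals on the logarithmic crystalline site of an arbitrary fine logarithmic scheme of characteristic $p$ over a divided power base. No lifting is required, even of the base, and the transform preserves cohomology and direct images in all degrees. The Higgs side is an Oyama site built from Witt vectors, and Witt vectors of length one give back Fersi's theorem. We also prove that the one remaining condition, quasi-nilpotence, cannot be removed.

## 1. Introduction

**1.1.** The Cartier transform of Ogus and Vologodsky [OV] relates integrable connections on a smooth scheme of characteristic $p$ to Higgs modules on its Frobenius twist. Oyama [Oy] recast it as an equivalence between crystals on two sites, and Xu [Xu] lifted this equivalence modulo $p^n$. For logarithmic schemes Frobenius need not be flat, and one uses the indexed algebras $\mathcal A_X$ and $\mathcal B_{X/S}$ of Lorenzon [Lo], as Schepler did in [Sc].

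Building on [F2], Fersi proved the logarithmic form of Oyama's theorem ([F3] Theorem 1.12). Let $\mathfrak S$ be an fs logarithmic $p$-adic formal scheme, log flat and locally of finite type over the Witt vectors of a perfect field. Let $X$ be fs, log smooth and of Cartier type over the special fiber $S$, with Frobenius twist $X'$. Then crystals of indexed $\mathfrak B_X$-modules on the Oyama site $\mathcal E(X'/\mathfrak S)$ are equivalent to crystals of indexed $\mathfrak A_X$-modules on the Oyama site $\underline{\mathcal E}(X/\mathfrak S)$.

**1.2.** Besides its hypotheses on $X$, this theorem has two limitations. First, its sites are defined only when $S$ lifts. Second, it misses many crystals, because divided powers force $\psi(\partial)^p=0$ for every $p$-curvature operator $\psi(\partial)$. For instance, take the affine line with its logarithmic structure at the origin and a nilpotent Jordan block $A$ of size $p+1$. The connection $d+A\operatorname{dlog}x$ is quasi-nilpotent and is not reached.

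The local transform of [F4], which follows Shiho [Sh], treats all quasi-nilpotent connections modulo $p^n$, but it needs a lifting of Frobenius. We construct a transform that is global and applies to every crystal.

**1.3.** For $1\le r\le\infty$ and a ring $R$ in which $p$ is nilpotent, consider
$$\mathcal R(R)=W_r(R)\otimes^L_{\mathbb Z}\mathbb F_p .$$
It receives the Teichmüller map $\tau$ from $R$, and $\epsilon=\tau^p$ is a ring homomorphism. A logarithmic structure on $R$ thus induces two logarithmic structures on $\mathcal R(R)$. Points of $X$ with values in these define two sites and a functor
$$\rho:\underline{\mathcal E}_r(X/\Sigma)\longrightarrow\mathcal E'_r(X/\Sigma).$$
Lorenzon's construction gives an algebra $\mathfrak A$ on the source, indexed by $\mu=\overline M_X^{gp}$. We set $\mathfrak B=\rho_*\mathfrak A$.

**Theorem 1.4** (5.3 and 5.4). *Let $\Sigma$ be a fine logarithmic scheme on which $p$ is nilpotent, $(J,\gamma)$ a quasi-coherent PD ideal containing $p$, and $S\subset\Sigma$ the strict closed subscheme defined by $J$. Let $f:X\to S$ be any morphism of fine logarithmic schemes.*

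1. *For every $r$, the functor $E'\mapsto\mathfrak A\circledast_{\rho^*\mathfrak B}\rho^*E'$ is a tensor equivalence from crystals of indexed $\mathfrak B$-modules on $\mathcal E'_r(X/\Sigma)$ to crystals of indexed $\mathfrak A$-modules on $\underline{\mathcal E}_r(X/\Sigma)$.*
2. *For $r=\infty$, this yields a tensor equivalence*
$$C:\begin{Bmatrix}\text{quasi-coherent crystals}\\ \text{on }(X/\Sigma)_{\rm crys}\end{Bmatrix}\xrightarrow{\ \sim\ }\begin{Bmatrix}\text{crystals of }\mu\text{-indexed}\\ \mathfrak B\text{-modules on }\mathcal E'_\infty(X/\Sigma)\end{Bmatrix}.$$
3. *We have $R\Gamma((X/\Sigma)_{\rm crys},E)\simeq R\Gamma(\mathcal E'_\infty(X/\Sigma),C(E)_0)$, and $C$ commutes with derived direct images along all $S$-morphisms.*

One may take $\Sigma=S$, an arbitrary fine logarithmic scheme of characteristic $p$. The next statement describes the Higgs side.

**Proposition 1.5** (6.4, 6.5 and 6.6). *Suppose that $f$ is log smooth and that $J=(p)$, with its usual divided powers.*

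1. *Étale locally, crystals on $\mathcal E'_\infty(X/\Sigma)$ are quasi-nilpotent integrable $p$-connections on a lifting of $X'$. Their cohomology is computed by the $p$-de Rham complex.*
2. *If $\Sigma=S$, the stack associated with $\mathcal E'_\infty(X/S)$ is a gerbe over $X'$ banded by the PD envelope of the zero section of $\mathcal T_{X'/S}$. The algebra $\mathfrak B$ is the pullback of $\mathcal B_{X/S}$.*
3. *Under the hypotheses of 1.1, Theorem 1.4 (1) for $r=1$ and $\Sigma=S$ is Fersi's equivalence on quasi-coherent crystals.*

In characteristic $p$, the transform thus covers all connections with locally nilpotent $p$-curvature. One would like to cover all integrable connections by changing the Higgs site once more. This is impossible.

**Theorem 1.6** (7.1). *Let $X$ be log smooth over a logarithmic point with algebraically closed residue field, and suppose that $X\to X'$ is not strict. There is no category fibered in groupoids over $X'$ whose crystals of indexed $\mathcal B_{X/S}$-modules are tensor equivalent to all integrable connections, compatibly with Lorenzon's Cartier descent.*

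**1.7.** The ring $\mathcal R$, and the isomorphism between $\mathbb G_a^\sharp$ and the kernel of the Witt vector Frobenius, come from Drinfeld [Dr] and Bhatt and Lurie [BL]. For trivial logarithmic structures $\rho$ is an equivalence, and the comparison with crystals is their stacky description of crystalline cohomology. See [Bh] for its relation to the Cartier transform.

The site $\mathcal E'_\infty$ is an analogue, over a PD base, of Olsson's logarithmic prismatic stack, recalled in ([Pen] Appendix A). Koshikawa [Ko] compared logarithmic prismatic and crystalline cohomology for log smooth morphisms of Cartier type. In characteristic $p$, Barz [Ba] and Terentiuk [Te] related the de Rham stack of a normal crossings pair to a root stack of $X'$. Terentiuk also observed that liftings of $S$ can be replaced by $W_2(S)$. Our description of the fibers of $\rho$ uses root stacks in the manner of Borne and Vistoli [BV].

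## 2. Notations

**2.1.** Throughout, $(\Sigma,J,\gamma)$ and $f:X\to S$ are as in 1.4, and $1\le r\le\infty$. Logarithmic structures are taken on étale sites. We identify étale sites along universal homeomorphisms, in particular along absolute Frobenius morphisms. If $p$ is nilpotent on $T$, we write $T_0$ for its reduction modulo $p$. We set
$$\mu=\overline M_X^{gp},\qquad N=\overline M_X\cap\bigl(p\mu+\operatorname{im}(f^{-1}\overline M_S^{gp})\bigr).$$
The group $N^{gp}$ is the second term of this intersection. If $X\to X'$ is the exact relative Frobenius, then $\overline M_{X'}\to\overline M_X$ is injective with image $N$.

**2.2.** Animated rings and monoids are simplicial commutative ones, up to weak equivalence. We refer to [SSV] for logarithmic structures on them.

For a ring $R$, let $\mathbb G_a^\sharp(R)$ be the $R$-module of sequences $(a_n)_{n\ge0}$ with $a_0=1$ and $a_ma_n=\binom{m+n}{m}a_{m+n}$. It maps to $R$ by $a_1$. For an $A$-module $I$ and an $A$-algebra $R$, linear maps $I\to\mathbb G_a^\sharp(R)$ correspond to algebra maps $\Gamma_A(I)\to R$ ([BO] Appendix A).

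**2.3.** Let $\mathcal C$ be a category fibered in groupoids over affine schemes in a fixed universe. A *crystal* on $\mathcal C$ is a family of $\mathcal O(T)$-modules $E(T)$, for $T\in\mathcal C$, compatible with base change. Crystals are thus quasi-coherent by definition. We set $R\Gamma(\mathcal C,E)=R\varprojlim_T E(T)$. For a morphism $h:\mathcal C_1\to\mathcal C_2$, we set
$$Rh_*E(T)=R\Gamma(T\times_{\mathcal C_2}\mathcal C_1,E).$$
This is a right Kan extension, so it is compatible with composition.

We say that an object $D$ *covers* $\mathcal C$ if its powers exist in $\mathcal C$ and every object has a faithfully flat covering that maps to $D$. By faithfully flat descent, crystals are then the cartesian modules on the Čech nerve of $D$, and the Čech complex computes $R\Gamma$.

## 3. Witt vectors and logarithmic structures

**Lemma 3.1.** *Let $K$ be a $1$-truncated animated ring.*

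1. *A morphism $A_1\to K$ of animated rings factors through $\pi_0A_1$ if and only if it vanishes on $\pi_1$. The factorization is then unique.*
2. *Let $A\xrightarrow{y}R\to K$ be morphisms with $R$ discrete, and let $I\subset\pi_0A$ be an ideal. Put $L=\pi_0\operatorname{fib}(R\to K)$, with its map $d:L\to R$. Then $\operatorname{Map}_A(\pi_0A/I,K)$ is the set of linear maps $\sigma:I\to L$ with $d\sigma=y$.*

*Proof.* (1) The ring $\pi_0A_1$ is obtained from $A_1$ by attaching $2$-cells along generators of $\pi_1A_1$, and then higher cells. Since $K$ is $1$-truncated, the space of extensions over a $2$-cell is empty or contractible. Over a higher cell it is contractible.

(2) Choose generators $a_i$ of $I$, and let $A_1$ be obtained from $A$ by attaching $1$-cells that kill them. An $A$-morphism $A_1\to K$ is a family $l_i\in L$ with $dl_i=y(a_i)$. It factors through the Koszul complex $A_1\otimes^L_A\pi_0A$, and $\pi_1A_1$ surjects onto $\pi_1$ of this complex. The class of a relation $\sum b_ia_i=0$ is sent, up to sign, to $\sum b_il_i\in\ker d=\pi_1K$. By (1), the morphism factors through $\pi_0A/I$ exactly when $a_i\mapsto l_i$ defines a linear map. ∎

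**3.2.** Let $R$ be a ring in which $p$ is nilpotent, and $\mathcal R(R)=W_r(R)\otimes^L_{\mathbb Z}\mathbb F_p$. This animated ring is $1$-truncated, and $\pi_1\mathcal R(R)\subset W_r(R)$. The augmentation $\mathcal R(R)\to R/p$ is surjective on $\pi_0$. Its kernel there has square zero, because $V(a)V(b)=pV(ab)$.

Let $\tau:R\to\mathcal R(R)$ be the multiplicative map induced by Teichmüller representatives. Apply 3.1 to $F:W_{r+1}(R)\to W_r(R)$, the ideal $VW_r(R)$ and $\sigma=V^{-1}$. We obtain a natural ring homomorphism
$$\epsilon:R=W_{r+1}(R)/VW_r(R)\longrightarrow\mathcal R(R).$$
Since $F[a]=[a]^p$, we have $\epsilon\simeq\tau^p$ as maps of animated monoids.

On underlying complexes, $\epsilon$ is the map
$$(\mathrm{id},F):(W_r\xrightarrow{V}W_{r+1})\longrightarrow(W_r\xrightarrow{p}W_r).$$
Hence $\pi_0\operatorname{fib}(\epsilon)=L_r(R)$, where $L_r=\ker(F:W_{r+1}\to W_r)$. We use two known facts ([Dr] §3, [BL] §3.4):

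- $F:W_{r+1}\to W_r$ is faithfully flat;
- over $\mathbb Z_{(p)}$, there is an isomorphism $L_\infty\simeq\mathbb G_a^\sharp$ of $\mathbb G_a$-modules, compatible with the maps to $\mathbb G_a$.

By the first fact, any family of elements of $\pi_0\mathcal R(R)$ lies in the image of $\epsilon$ after a faithfully flat extension of $R$. The same holds for $\tau$, and for units.

**3.3.** Let $T$ be a fine logarithmic scheme on which $p$ is nilpotent, and let $\mathcal R_T$ be the étale sheaf defined by $\mathcal R$. For $\lambda\in\{\epsilon,\tau\}$, the logarithmic structure on $\mathcal R_T$ associated with $\lambda\circ\alpha_T$ is
$$M_T^\lambda=M_T\oplus_{\mathcal O_T^\times,\lambda}\mathcal R_T^\times .$$
As $\mathcal O_T^\times$ acts freely on $M_T$, this is an $\mathcal R_T^\times$-torsor over $\overline M_T$. In particular, it is the preimage of $\overline M_T$ in its group completion. We write $T^\lambda=(T_{\text{ét}},\mathcal R_T,M_T^\lambda)$.

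A *morphism* $u:T^\lambda\to Y$ to a fine logarithmic scheme consists of a morphism of schemes $u_0:T_0\to Y$ and a morphism of sheaves of animated prelogarithmic rings
$$u_0^{-1}(\mathcal O_Y,M_Y)\to(\mathcal R_T,M_T^\lambda)$$
lifting $u_0^\#$. These morphisms form a groupoid. We denote by $\bar u:u_0^{-1}\overline M_Y\to\overline M_T$ the induced map.

If $Y=\operatorname{Spec}B$ has a chart $P$, then $u$ amounts to a morphism from $(B,P)$ to the global sections of $(\mathcal R_T,M_T^\lambda)$. Indeed, $u_0^{-1}\mathcal O_Y$ is ind-étale over $B$, and $\mathcal R_T\to\mathcal O_{T_0}$ is a composite of square-zero extensions. Moreover, the pushout defining the logarithmic structure associated with $P$ is a homotopy pushout, because $P$ is integral.

**Lemma 3.4.** *Let $M'\subset M$ be fine logarithmic structures on $T$ with $pM\subset M'$. Multiplication by $p$ induces an isomorphism of logarithmic structures on $\mathcal R_T$*
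$$M^\epsilon\xrightarrow{\ \sim\ }M'^{\,\tau}\times_{\overline{M'},\,p}\overline M .$$

*Proof.* Since $\epsilon\simeq\tau^p$, the map $p:M\to M'$ induces an $\mathcal R_T^\times$-equivariant map $M^\epsilon\to M'^{\,\tau}$ over $\mathcal R_T$. It covers $p:\overline M\to\overline{M'}$. The displayed map is therefore a morphism of $\mathcal R_T^\times$-torsors over $\overline M$. ∎

**3.5.** The case $M'=M$ of 3.4 and the map $\epsilon$ give morphisms $T^\tau\to T^\epsilon\to T$.

Let $U\subset T$ be a strict closed subscheme defined by a PD ideal $(I,\delta)$. The map $a\mapsto(\delta_n(a))_n$ is linear from $I$ to $\mathbb G_a^\sharp(\mathcal O_T)$, which maps to $L_r(\mathcal O_T)$. By 3.1, it defines a factorization $T^\epsilon\to U$, functorial for PD morphisms.

We apply this to $S\subset\Sigma$. For every $T$ over $\Sigma$, both $T^\tau$ and $T^\epsilon$ then lie over $S$, through
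$$T^\tau\to T^\epsilon\to\Sigma^\epsilon\to S .$$

## 4. Oyama sites of length $r$

**Definition 4.1.** Below, $T$ denotes an affine fine logarithmic $\Sigma$-scheme.

1. An object of $\underline{\mathcal E}_r(X/\Sigma)$ is a pair $(T,u)$, where $u:T^\epsilon\to X$ is an $S$-morphism such that $\bar u$ is an isomorphism.
2. An object of $\mathcal E'_r(X/\Sigma)$ is a pair $(T,u)$, where $u:T^\tau\to X$ is an $S$-morphism with the following property. There is an isomorphism $\iota:u_0^{-1}N\to\overline M_T$, compatible with the maps from $\overline M_\Sigma$, such that $\iota(pm)=\bar u(m)$ for all $m\in\overline M_X$. Such an $\iota$ is unique.

A morphism $(T_1,u_1)\to(T_2,u_2)$ is a strict $\Sigma$-morphism $g$ together with an isomorphism $u_2g^\lambda\simeq u_1$.

Both categories are fibered in groupoids over affine $\Sigma$-schemes. For $U$ étale over $X$, an object of the site of $U$ is an object of the site of $X$ with a lifting of $u_0$ to $U$. Hence crystals and their cohomology satisfy étale descent on $X$.

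Suppose that $J=(p)$. In (2), the restriction of $u$ to $T_0$ is a morphism $T_0\to X$ over the Frobenius of $S$. The existence of $\iota$ then means that it comes from a strict $S$-morphism $T_0\to X'$.

**4.2.** An *adapted chart* is a fine chart $P$ of $X$, with group $G$, together with a subgroup $pG\subset G'\subset G$ that generates the sheaf $N^{gp}$. Adapted charts exist étale locally. We can take $G$ free, by replacing $P$ with its preimage in a free group that surjects onto $G$. We put
$$P'=P\cap G',\qquad\Delta=G/G'.$$

The monoid $P'$ is fine, since $\mathbb Z[P]$ is finite over $\mathbb Z[pP]$. If $g\in G'$ and $b,\,g+b\in P$, then $pb$ and $g+pb$ lie in $P'$. This shows that $P'^{gp}=G'$. Now write $\overline M_{X,x}=P/\Phi$ for a face $\Phi$. Taking $b\in\Phi$ shows that $P'\to N_x$ is onto and that $G'\cap\Phi^{gp}=(P'\cap\Phi)^{gp}$. Hence
$$N_x=P'/(P'\cap\Phi).$$

It follows that an integral logarithmic structure whose characteristic sheaf is a pullback of $\overline M_X$ or of $N$ is fine. Indeed, when $G$ is free, $P$ or $P'$ lifts étale locally to a chart.

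**4.3.** For $(T,u)\in\underline{\mathcal E}_r(X/\Sigma)$, let $M'\subset M_T$ be the preimage of $\bar u(N)$. It contains the image of $M_\Sigma$. Composing $u$ with the map $M_T^\epsilon\to M'^{\,\tau}$ of 3.4 gives an object of $\mathcal E'_r(X/\Sigma)$. This defines
$$\rho:\underline{\mathcal E}_r(X/\Sigma)\to\mathcal E'_r(X/\Sigma).$$

An $S$-morphism $h:X\to Y$ of fine logarithmic schemes induces functors $\underline h$ and $h'$ between the corresponding sites. They compose $u$ with $h$, and replace $M_T$ by its fiber product over $\overline M_T$ with the pullback of $\overline M_Y$, respectively of $N_Y$. We have $\rho\,\underline h=h'\rho$.

**Proposition 4.4.** *Let $(T,u)\in\mathcal E'_r(X/\Sigma)$, and let $\sqrt T$ be the fiber of $\rho$ over it.*

1. *An object of $\sqrt T$ over an affine $T$-scheme $Z$ is an inclusion $M_T|_Z\subset M$ of fine logarithmic structures, with an isomorphism $\overline M_X|_Z\simeq\overline M$ extending $\iota$.*
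2. *Suppose given an adapted chart and a lifting $c:G'\to M_T^{gp}$ of $\iota$, as is possible étale locally. Consider the $\Delta$-graded algebra*
$$\mathcal Q=\mathcal O(T)\otimes_{\mathbb Z[P']}\mathbb Z[P].$$
*Then $\operatorname{Spec}\mathcal Q\to\sqrt T$ is a torsor under the diagonalizable group $D(\Delta)$.*

*Proof.* (1) Fix an inclusion $M_T|_Z\subset M$ with $pM\subset M_T|_Z$. By 3.4, lifting $u$ to an $S$-morphism $(Z,M)^\epsilon\to X$ amounts to giving a map $v:\overline M_X|_Z\to\overline M$ under $\overline M_\Sigma$ with $pv=\bar u$. These two conditions say that $v$ extends $\iota$. The lifting is an object of $\underline{\mathcal E}_r$ exactly when $v$ is an isomorphism. In that case $M_T|_Z$ is the preimage of $v(N)$.

(2) Take an object $M$ as in (1). The extension $M^{gp}$ of $\overline M^{gp}$ by $\mathbb G_m$, pulled back to $G$, is split over $G'$ by $c$. It therefore comes from an extension of $\Delta$ by $\mathbb G_m$. Hence the splittings $\tilde c:G\to M^{gp}$ that extend $c$ form an fppf torsor under $D(\Delta)$.

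Each $\tilde c$ is a chart $P\to M$. So the pair $(M,\tilde c)$ is determined by the homomorphism $\beta=\alpha\tilde c:P\to\mathcal O_Z$, which extends $\alpha c$.

Conversely, let $\beta$ extend $\alpha c$. At any point, $\beta(m)$ is invertible if and only if $\alpha c(pm)$ is, that is, if and only if $m$ vanishes in $\overline M_X$. The logarithmic structure associated with $\beta$ thus has characteristic sheaf $\overline M_X|_Z$. By 4.2, it contains $M_T|_Z$. Hence $\operatorname{Spec}\mathcal Q$ represents the pairs $(M,\tilde c)$. ∎

**Proposition 4.5.** *The construction of 3.5 defines a functor $j$ from the affine objects of Kato's site $(X/\Sigma)_{\rm crys}$ to $\underline{\mathcal E}_r(X/\Sigma)$. For $r=\infty$, the functor $j^*$ is an equivalence on quasi-coherent crystals and preserves $R\Gamma$.*

*Proof.* Both assertions are étale local on $X$. We may assume that $X=\operatorname{Spec}B$ and $\Sigma=\operatorname{Spec}A_0$, and that $X\to\Sigma$ has a chart $P_0\to P$. Put
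$$P_1=P_0\oplus\mathbb N^a,\qquad A=A_0[\mathbb N^a][t_i],$$
with possibly infinitely many variables $t_i$, and choose compatible surjections $P_1\to P$ and $A\to B$. Let $Y$ be $\operatorname{Spec}A$ with the chart $P_1$.

Let $\tilde P\subset P_1^{gp}$ be the preimage of $P$. It is a chart of $X$. Set
$$\tilde A=A\otimes^L_{\mathbb Z[P_1]}\mathbb Z[\tilde P],\qquad I=\ker(\pi_0\tilde A\to B).$$
The logarithmic PD envelope $D$ of $X$ in $Y$ is the PD envelope of $I$, with the chart $\tilde P$ ([Ka] §5). By the construction in ([BO] 3.19), its ring is
$$\Gamma_{\pi_0\tilde A}(I)\big/\bigl(a^{[1]}-a,\ \ b^{[n]}-\gamma_n(b)\ :\ a\in I,\ b\in J,\ n\ge1\bigr).\tag{4.5.1}$$

We claim that $j(D)$ represents the objects $(T,u)$ equipped with a $\Sigma$-morphism $y:T\to Y$ and an isomorphism between the two $\Sigma$-morphisms $T^\epsilon\to Y$. Write $T=\operatorname{Spec}R$ and fix $y$. We must describe the morphisms
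$$(B,\tilde P)\to(\mathcal R_T,M_T^\epsilon)\quad\text{under }(A,P_1).$$

Each of $M_T$ and $M_T^\epsilon$ is the preimage of $\overline M_T$ in its group completion. So the map from $P_1$ to either monoid has at most one extension to $\tilde P$. In both cases the extension exists exactly when $\tilde P$ maps into $\overline M_T$. The monoid part of $u$ thus comes from a unique map $\tilde P\to M_T$, and $\bar u$ is an isomorphism exactly when this map is a chart.

What remains is a point of $\operatorname{Map}_{\tilde A}(B,\mathcal R(R))$. By 3.1 and 3.2, this is a linear map $\sigma:I\to\mathbb G_a^\sharp(R)$ lifting $y$. By 3.1 applied to $J\subset A_0$, the morphism $u$ lies over $S$ exactly when $\sigma$ agrees with $\gamma$ on $J$. By 2.2, these data are the homomorphisms from (4.5.1) to $R$. This proves the claim.

A $\Sigma$-morphism $T^\epsilon\to Y$ is a family of sections of $M_T^\epsilon$ and of $\mathcal R_T$. By 3.2, these lift to $M_T$ and $\mathcal O_T$ after a faithfully flat covering. Applying the claim also to the powers of $Y$, we see that $j(D)$ covers $\underline{\mathcal E}_\infty(X/\Sigma)$. Its Čech nerve consists of the envelopes of $X$ in the $Y^{n+1}$.

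The object $D$ also covers the crystalline site, since $Y$ is free, and it has the same Čech nerve there. Crystals on both sites are therefore the cartesian modules on this nerve, and the same complex computes their cohomology. ∎

## 5. The indexed Cartier transform

**5.1.** As in [F3], an *indexed crystal* on either site is a family $(E_s)$, compatible with restriction. Here $s\in\mu(U)$, the scheme $U$ is étale over $X$, and $E_s$ is a crystal on the site of $U$. The value of such a family on $(T,u)$ is a $u_0^{-1}\mu$-indexed module on $T$ with quasi-coherent components. Indexed algebras, their modules and the product $\circledast$ are taken object by object ([F3] §3).

On $\underline{\mathcal E}_r(X/\Sigma)$, let $\mathfrak A(T,u)$ be Lorenzon's algebra $\mathcal A_T$. Thus $\mathfrak A_s$ is invertible, every lifting $m\in M_T^{gp}$ of $s$ gives a basis $e_m$, and $e_me_{m'}=e_{m+m'}$.

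Since $\mathfrak A_s\otimes\mathfrak A_t=\mathfrak A_{s+t}$, the functors $E\mapsto\mathfrak A\otimes E$ and $(E_s)\mapsto E_0$ identify crystals with crystals of indexed $\mathfrak A$-modules. We set
$$\mathfrak B=\rho_*\mathfrak A,\qquad C(E)=\rho_*(\mathfrak A\otimes E).$$

**Lemma 5.2.** *Let $G\to H$ be an epimorphism of abelian sheaves, and $\mathcal B$ a commutative $H$-indexed algebra. Pullback is an equivalence from $H$-indexed $\mathcal B$-modules to $G$-indexed $\mathcal B$-modules. It is compatible with tensor products.*

*Proof.* By descent, an $H$-indexed module is a $G$-indexed module $E$ with transitive isomorphisms $E_g\simeq E_{g+k}$, for local sections $k$ of the kernel. Compatibility with the action of $\mathcal B$ forces these to be multiplication by the element $1\in\mathcal B_0=\mathcal B_k$. Conversely, these multiplications form such a descent datum. Linear and bilinear maps commute with them, so they descend as well. ∎

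**Theorem 5.3.** *The functor $\rho_*$ preserves crystals, and $R^i\rho_*$ vanishes on them for $i>0$. It induces an equivalence from crystals of indexed $\mathfrak A$-modules to crystals of indexed $\mathfrak B$-modules. A quasi-inverse is the tensor functor*
$$E'\longmapsto\mathfrak A\circledast_{\rho^*\mathfrak B}\rho^*E'.$$

*Proof.* A crystal on $\underline{\mathcal E}_r$ is a compatible family of crystals on the fibers $\sqrt T$. We may work étale locally on $T$, in the situation of 4.4 (2). A crystal on $\sqrt T$ is then a $\Delta$-graded $\mathcal Q$-module $E=\bigoplus_\chi E^\chi$. Since $D(\Delta)$ is diagonalizable, its cohomology is $E^0$, placed in degree zero. The formation of $E^0$ commutes with every base change on $T$. This proves the first assertion.

For $g\in G$, we have $\mathfrak A_g=\mathcal Qe_g$, where $e_g=e_{\tilde c(g)}$ has degree $g$. Hence
$$\mathfrak B_g(T)=\mathcal Q^{-g}e_g,\qquad C(E)_g(T)=E^{-g}e_g.\tag{5.3.1}$$
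By 5.2, indexed $\mathfrak B$-modules on $T$ with quasi-coherent components are the $G$-graded modules over the ring $\bigoplus_g\mathcal Q^{-g}e_g$.

The elements $e_g$, for $g\in G'$, form a group of homogeneous units of this ring. In any graded module, they identify the components whose degrees are congruent modulo $G'$. Setting them equal to $1$ gives $\mathcal Q$, with the opposite $\Delta$-grading. Therefore $E\mapsto(E^{-g}e_g)_g$ is an equivalence, with inverse
$$(E'_g)_g\longmapsto\Bigl(\bigoplus_gE'_g\Bigr)\Big/(e_g-1:\ g\in G').$$
The functor $\rho_*$ is thus an equivalence over each $T$, compatibly with base change. So it is an equivalence on crystals.

By 5.2 again, $\mathfrak A\circledast_{\rho^*\mathfrak B}\rho^*E'$ is locally a graded tensor product, hence a crystal. This construction is left adjoint to $\rho_*$, so it is a quasi-inverse. As a pullback followed by an extension of scalars, it is a tensor functor. ∎

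For a presheaf of complexes $K$ of modules on $\underline{\mathcal E}_r$, we put $C(K)_s=R\rho_*(\mathfrak A_s\otimes K)$. By 5.3, this agrees with 5.1 on crystals.

**Theorem 5.4.** *Let $r=\infty$. Then $C$ is a tensor equivalence from quasi-coherent crystals on $(X/\Sigma)_{\rm crys}$ to crystals of indexed $\mathfrak B$-modules on $\mathcal E'_\infty(X/\Sigma)$. For every such crystal $E$,*
$$R\Gamma((X/\Sigma)_{\rm crys},E)\simeq R\Gamma(\mathcal E'_\infty(X/\Sigma),C(E)_0).$$
*Let $h:X\to Y$ be an $S$-morphism of fine logarithmic schemes. Then $j^*R\underline h_*E\simeq Rh_{{\rm crys}*}E$, and for every local section $s$ of $\overline M_Y^{gp}$,*
$$C(R\underline h_*E)_s\simeq Rh'_*\bigl(C(E)_{h^*s}\bigr).$$

*Proof.* The first two assertions follow from 4.5, 5.1 and 5.3.

Let $(U,T)$ be an affine object of $(Y/\Sigma)_{\rm crys}$. An object of the fiber of $\underline h$ over $j(T)$ consists of an object $(Z,u)$, a $\Sigma$-morphism $Z\to T$ of logarithmic schemes, and an isomorphism between the two $S$-morphisms $Z^\epsilon\to Y$. This fiber is therefore $\underline{\mathcal E}_\infty(X_U/T)$. By 4.5 over the PD base $T$,
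$$R\underline h_*E(jT)=R\Gamma((X_U/T)_{\rm crys},E).$$
This is the value of $Rh_{{\rm crys}*}E$ on $T$.

Finally, $\mathfrak A_{Y,s}$ is invertible and $\underline h^*\mathfrak A_{Y,s}=\mathfrak A_{X,h^*s}$. Since $\rho\,\underline h=h'\rho$, we get
$$R\rho_*(\mathfrak A_{Y,s}\otimes R\underline h_*E)=R\rho_*R\underline h_*(\mathfrak A_{X,h^*s}\otimes E)=Rh'_*\bigl(C(E)_{h^*s}\bigr).\qquad∎$$

## 6. The log smooth case

**6.1.** In this section $f$ is log smooth, and $J=(p)$ with its usual divided powers.

By ([Ka] 3.5), étale locally $\Sigma$ and $X$ are affine and there is a chart $P_0\to P$ with the following properties.

- The map $G_0=P_0^{gp}\to G$ is injective, and $\Lambda=G/G_0$ has no $p$-torsion.
- $X$ is strict and étale over the reduction modulo $p$ of $\Sigma_P=\Sigma\otimes_{\mathbb Z[P_0]}\mathbb Z[P]$.

With $G'=pG+G_0$, this is an adapted chart. The finite morphism $\Sigma_P\to\Sigma_{P'}$ is a universal homeomorphism. The unique étale liftings $\tilde X$ over $\Sigma_P$ and $\tilde X'$ over $\Sigma_{P'}$ give a lifting
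$$\tilde X=\tilde X'\times_{\Sigma_{P'}}\Sigma_P\longrightarrow\tilde X'$$
of $X\to X'$.

Choose $m_1,\dots,m_d\in G$ giving a basis of $\Lambda\otimes\mathbb Z_{(p)}$, and put $m_i'=pm_i\in G'$. These are logarithmic coordinates on $\tilde X$ and $\tilde X'$. Let $\partial_i$ and $\partial_i'$ be the dual derivations.

**6.2.** Let $K^\lambda$ be the fiber of $\lambda:\mathbb G_m\to\mathcal R^\times$. It is an affine group scheme:
$$K^\epsilon=1+L_r,\qquad K^\tau=\{(t,w)\in\mathbb G_m\times W_r:\ [t]=1+pw\}.$$
The relation $\epsilon\simeq\tau^p$ gives an exact sequence
$$1\to\mathbb G_m[p]\to K^\epsilon\to K^\tau\to1.\tag{6.2.1}$$

For $a\in L_r(R)$, the component $a_0$ is nilpotent and $a^n=[a_0]^{n-1}a$. So $L_r(R)$ is a nil ideal of a $\mathbb Z_{(p)}$-algebra. Hence $K^\epsilon$, and then $K^\tau$, is uniquely divisible by integers prime to $p$. It follows that
$$R\mathcal Hom(\Lambda,K^\lambda)=(K^\lambda)^d$$
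in the fpqc topology.

**Proposition 6.3.** *In the situation of 6.1, $\tilde X$ is a $(K^\epsilon)^d$-torsor over $\underline{\mathcal E}_r(X/\Sigma)$, and $\tilde X'$ is a $(K^\tau)^d$-torsor over $\mathcal E'_r(X/\Sigma)$. The actions cover the torus actions on $\Sigma_P$ and $\Sigma_{P'}$. The functor $\rho$ is induced by $\tilde X\to\tilde X'$ and (6.2.1).*

*Proof.* By 3.1 (1), an $S$-morphism $T^\lambda\to X$ consists of two pieces of data:

- a map $v:P\to M_T^\lambda$ under $P_0$, such that the induced map
$$\mathcal O_S\otimes^L_{\mathbb Z[P_0]}\mathbb Z[P]\to\mathcal R_T\tag{6.3.1}$$
vanishes on $\pi_1$;
- a lifting to $X$ of the resulting morphism $T_0\to\Sigma_P$.

For $\lambda=\tau$, the map $P_0\to M_T^\tau$ here is $p$ times the natural one. Since $\Lambda$ has no $p$-torsion, $G'$ is the pushout of $G\leftarrow G_0\xrightarrow{p}G_0$. So $v^{gp}$ amounts to a map $v':G'\to M_T^{\tau,gp}$ extending the natural map on $G_0$, with $v'(pg)=v(g)$. By 4.2, the conditions of 4.1 say that $v$ makes $P$, respectively $v'$ makes $P'$, a chart of $\overline M_T$.

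The map $M_T^{gp}\to M_T^{\lambda,gp}$ is fpqc locally surjective, with fiber $K^\lambda$. By 6.2, the liftings of $v^{gp}$, respectively $v'$, to $M_T^{gp}$ under $G_0$ form a $(K^\lambda)^d$-torsor. Such a lifting is a chart of $T$, that is, a strict morphism to $\Sigma_P$, respectively $\Sigma_{P'}$. The second piece of data lifts it uniquely to $\tilde X$, respectively $\tilde X'$.

It remains to see that the tautological charts of $\tilde X$ and $\tilde X'$ satisfy the condition on (6.3.1). For $\tilde X$, they do because $\tilde X$ is a PD thickening of $X$ and these data are those of $j(\tilde X)$. The map (6.3.1) for $\tilde X'$ becomes the one for $\tilde X$ after pullback, since $\epsilon\simeq\tau^p$. The map $\mathcal O_{\tilde X'}\to\mathcal O_{\tilde X}$ is the inclusion of the degree zero part, so it is injective on $\pi_1\mathcal R\subset W_r$. The condition therefore holds for $\tilde X'$ too.

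The assertions on the actions and on $\rho$ follow from the construction. ∎

**Proposition 6.4.** *Let $r=\infty$. In the situation of 6.1, crystals on $\mathcal E'_\infty(X/\Sigma)$ are the quasi-coherent modules on $\tilde X'$ with an integrable $p$-connection $\sum\theta_i\operatorname{dlog}m_i'$ whose operators $\theta_i$ are locally nilpotent. Their cohomology is computed by the $p$-de Rham complex.*

*If $E$ is a quasi-nilpotent integrable connection on $\tilde X$, then $C(E)_s$ is the part of $\mathcal A_{\tilde X,s}\otimes E$ on which the $\nabla(\partial_i)$ are locally nilpotent, and $\theta_i=\nabla(\partial_i)$.*

*Proof.* By 3.2, $K^\epsilon$ is the PD envelope of the unit section of $\mathbb G_m$. Its representations are the modules with an endomorphism $\theta$ such that $\theta^p-\theta$ is locally nilpotent ([BL] §3.5). The coaction is
$$\sum_n\theta(\theta-1)\cdots(\theta-n+1)\otimes(t-1)^{[n]},$$
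and tensor products are given by the Leibniz rule.

Such a module is the direct sum, over $0\le a<p$, of the parts where $\theta-a$ is locally nilpotent. The $a$-th part has an exhaustive filtration whose quotients are killed by $p$ and $\theta-a$. On these quotients $K^\epsilon$ acts by $t^a$. The $a$-th part is therefore the weight $a$ part for $\mathbb G_m[p]$. By (6.2.1), the representations of $K^\tau$ are those with $\theta$ locally nilpotent.

The operator $\theta_i$ acts on $\mathcal O_{\tilde X}$ by $\partial_i$, hence on $\mathcal O_{\tilde X'}$ by $p\partial_i'$. So 6.3 gives the description of crystals. The functor $\rho_*$ takes invariants under $\mathbb G_m[p]^d$, which gives the formula for $C$.

The weight zero part of the PD Poincaré lemma is an exact sequence of flat modules
$$0\to\mathcal O_\Sigma\to\mathcal O(K^\tau)\xrightarrow{\ \theta\ }\mathcal O(K^\tau)\to0 .$$
Tensoring $d$ copies of this resolution with a representation resolves it by coinduced representations. The invariants form the Koszul complex of the $\theta_i$, which is the $p$-de Rham complex. ∎

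**Proposition 6.5.** *Let $\Sigma=S$. The stack associated with $\mathcal E'_r(X/S)$ is a gerbe over $X'$, neutral étale locally. Its band is the vector group $\mathcal T_{X'/S}$ for $r=1$, and $\mathcal T_{X'/S}\otimes\mathbb G_a^\sharp$ for $r=\infty$. The algebra $\mathfrak B$ is the pullback of $\mathcal B_{X/S}$.*

*Proof.* In characteristic $p$, the equation $[t]=1+pw$ forces $t=1$. Hence $K^\tau=\pi_1\mathcal R=W_r[p]$, and this group acts trivially on $X'$. The first assertion follows from 6.3.

The automorphisms of an object $(T,u)$ over $T$ are the logarithmic derivations of $X/S$ with values in $\pi_1\mathcal R_T$. This sheaf is $\mathcal O_T$ for $r=1$. It is $L_\infty=\mathbb G_a^\sharp$ for $r=\infty$, because $p=VF$. This identifies the band.

By 4.4 (1), $\sqrt T$ depends only on the morphism $T\to X'$. So $\mathfrak B$ is the pullback of an indexed algebra on $X'$. The logarithmic scheme $X$ is itself a root of $X'$ in the sense of 4.4 (1), so this algebra maps to $\mathcal A_X$. In the situation of 6.1, with $T=X'$, we have $\mathcal Q=\mathcal O(X)$. The operator $\partial_i$ acts on $\mathcal Q^\chi e_g$ by the $i$-th coordinate of $\chi+g\in\Delta=\mathbb F_p^d$. Thus (5.3.1) identifies the algebra with the horizontal sections of $\mathcal A_X$, which form $\mathcal B_{X/S}$. ∎

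**Proposition 6.6.** *Under the hypotheses of 1.1, crystals on $\mathcal E'_1(X/S)$ and on $\underline{\mathcal E}_1(X/S)$ are equivalent to quasi-coherent crystals on $\mathcal E(X'/\mathfrak S)$ and on $\underline{\mathcal E}(X/\mathfrak S)$, respectively. These equivalences take $\mathfrak A$ to $\mathfrak A_X$, $\mathfrak B$ to $\mathfrak B_X$, and the quasi-inverse of 5.3 to Fersi's functor.*

*Proof.* Let $(U,\mathfrak T,u)$ be an object of one of Fersi's sites ([F3] 5.3), with $U$ affine. Then $\mathfrak T=\operatorname{Spf}A$ with $A$ flat over $\mathbb Z_p$. Let $T$ be its special fiber, and $\underline T$ the scheme-theoretic image of the Frobenius of $T$.

For $r=1$ we have $\mathcal R(A)=A/p$. The map $\tau$ is reduction, and $\epsilon(a)=a^p$. Hence $\mathfrak T^\tau=T$, and $\mathfrak T^\epsilon\to\mathfrak T$ factors through $\underline T$.

Compose with $u$, and in the first case also with $X'\to X$. Then adjust the logarithmic structure as in 4.3 and reduce modulo $p^n$. We obtain an object of $\mathcal E'_1(X/\mathfrak S_n)$, respectively of $\underline{\mathcal E}_1(X/\mathfrak S_n)$. The structure over $S$ is the one of 3.5, because over a flat ring the factorization in 3.5 is unique. These functors commute with the two functors $\rho$.

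For $n=1$, we check locally that they induce equivalences on crystals. Use the $p$-adic liftings $\mathfrak X$ and $\mathfrak X'$ given by 6.1. By ([F3] 5.7 and 5.8), Fersi's crystals are the modules stratified for two formal groupoids, $R_{\mathfrak X',1}$ and $Q_{\mathfrak X}$. Let $t_i$ be the ratio of the two pullbacks of $m_i'$, respectively of $m_i$. The two groupoids are the dilatations, in the exactified products, of the ideals
$$(p,\ t_i-1)\qquad\text{and}\qquad(p,\ (t_i-1)^p)=(p,\ t_i^p-1).$$

For $r=1$, we have $K^\tau=\{t=1+pw\}$ and $K^\epsilon=\{t^p=1+pw\}$. The dilatations are therefore $\mathfrak X'\times(K^\tau)^d$ and $\mathfrak X\times(K^\epsilon)^d$. Our functors identify them with the groupoids of 6.3, since over a flat ring $w$ is determined by $t$. This proves the first assertion.

Both $\mathfrak A$ and $\mathfrak A_X$ take the value $\mathcal A_T$ on strict objects, which determines them ([F3] 1.9). Both $\mathfrak B$ and $\mathfrak B_X$ are the pullback of $\mathcal B_{X/S}$, and their maps to $\mathfrak A$ and $\mathfrak A_X$ come from $\mathcal B_{X/S}\subset\mathcal A_X$. The two functors are given by the same formula. ∎

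Fersi also allows crystals that are not quasi-coherent. Locally these are sheaves of modules on $X_{\text{ét}}$, equivariant for the same groups. The grading argument of 5.3 applies to them unchanged, so his theorem follows in that generality too.

The next corollary is the logarithmic version of an observation of Terentiuk [Te]. We give $W_2(S)$ its Teichmüller logarithmic structure. A Higgs field or a $p$-curvature has *level $<p$* if $S^p\mathcal T_{X'/S}$ acts by zero.

**Corollary 6.7.** *Let $S$ be any fine logarithmic scheme of characteristic $p$, and let $f$ be log smooth and integral. A log smooth lifting $\mathcal Y$ of $X$ to $W_2(S)$ induces an equivalence between*

- *quasi-coherent integrable connections on $X/S$ with $p$-curvature of level $<p$, and*
- *quasi-coherent indexed $\mathcal B_{X/S}$-modules with a $\mathcal B_{X/S}$-linear Higgs field of level $<p$.*

*Proof.* For $r=1$, the map $\tau$ is a ring homomorphism. A strict morphism $T\to X'$ therefore gives
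$$T^\tau\to T\to X'\to X\to\mathcal Y.$$
On $W_2(\mathcal O_S)$ this composite is $\tau\circ F$, and on $M_S$ it is multiplication by $p$. By the definition of $\epsilon$, it thus lies over $T^\tau\to S\to W_2(S)$. Since $\mathcal Y$ is flat ([Ka] 4.5), we obtain an $S$-morphism $T^\tau\to\mathcal Y\times^L_{W_2(S)}S=X$.

This is a section of the gerbe $\mathcal E'_1(X/S)$. It identifies crystals on the gerbe with locally PD-nilpotent $\widehat\Gamma^\bullet\mathcal T_{X'/S}$-modules.

Locally, pullback along the truncation functor $\mathcal E'_\infty\to\mathcal E'_1$ is restriction of representations along $(\mathbb G_a^\sharp)^d\to\mathbb G_a^d$. The dual map $\widehat S^\bullet\to\widehat\Gamma^\bullet$ is an isomorphism in degrees $<p$. So Higgs modules of level $<p$ are identified with the crystals on $\mathcal E'_\infty$ killed by the $p$-th power of the augmentation ideal $(\theta_1,\dots,\theta_d)$.

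Finally, by 6.4 the $p$-curvature of $E$ acts on $C(E)$ by $\theta_i^p-\theta_i=-\theta_i(1-\theta_i^{p-1})$, and $1-\theta_i^{p-1}$ is invertible. The two conditions of level therefore correspond under 5.4. ∎

**Remark 6.8.** For $r=\infty$, a lifting of $X$ does not remove the twist. A section of the gerbe would let $\mathbb G_m$ act on it by scaling the band. By 5.4 and 6.4, this would decompose the de Rham complex. Petrov [Pet] constructed smooth projective varieties that lift to the Witt vectors and whose de Rham complex does not decompose.

## 7. Connections that are not quasi-nilpotent

For $\Sigma=S$, the inverse of $C$ extends Lorenzon's functor
$$E'\longmapsto(\mathcal A_X\circledast_{\mathcal B_{X/S}}E')_0$$
from indexed $\mathcal B_{X/S}$-modules on $X'$ to connections. No transform with this property reaches all connections.

**Theorem 7.1.** *Let $S$ be the spectrum of an algebraically closed field $k$ of characteristic $p$, with a fine logarithmic structure. Let $X$ be log smooth over $S$, with $N\ne\overline M_X$. Let $\mathcal G$ be any category fibered in groupoids over affine $X'$-schemes.*

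*Then there is no tensor equivalence from crystals of indexed $\mathcal B_{X/S}$-modules on $\mathcal G$ to quasi-coherent modules with integrable connection on $X/S$ whose composite with pullback from $X'$ is Lorenzon's tensor functor.*

*Proof.* Suppose that such an equivalence exists. Choose a closed point $z$ and $m\in M^{gp}_{X,z}$ whose class $s\in\mu_z$ is not in $N_z^{gp}$. Let $\overline{\mathcal B}$ be the image of $\mathcal B_{X/S}$ in $\mathcal A_X\otimes k(z)$.

In a chart as in 6.1, $\mathcal B_{X/S,g}$ is generated over $\mathcal O_{X'}$ by the $\alpha(a)e_g$, with $a\in P$ and $a+g\in G'$. Such a section vanishes at $z$ unless $a$ is zero in $\mu_z$. So $\overline{\mathcal B}$ is supported at $z$, and it is concentrated in the indices of $N_z^{gp}$.

The category of crystals of indexed $\overline{\mathcal B}$-modules on $\mathcal G$ is therefore a product of categories, one for each class of indices in $\mu_z/N_z^{gp}$. The module $\overline{\mathcal B}$ and its shift $\overline{\mathcal B}(s)$ lie in different factors.

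Lorenzon's functor sends $\overline{\mathcal B}$ to $R=\mathcal O_X/\mathfrak a$, for a horizontal ideal $\mathfrak a$. The ring $R$ is supported at $z$ and maps onto $k(z)$, so it is a nonzero Artinian local ring. The functor sends $\overline{\mathcal B}(s)$ to $\mathcal A_{X,s}\otimes R$.

Hence the category of connections killed by $\mathfrak a$ is a product, in which the nonzero objects $(R,d)$ and $(R,d+\operatorname{dlog}m)$ lie in different factors. Both are quotients of the integrable connection
$$\bigl(R[y],\ d+y\operatorname{dlog}m\bigr),$$
obtained by setting $y=0$ and $y=1$.

The projectors onto the factors are functorial, so on this object they commute with multiplication by $y$. They are also $\mathcal O_X$-linear, so they are given by idempotents of the ring $R[y]$. Its only idempotents are $0$ and $1$. The object thus lies in a single factor, and so do its quotients. This is a contradiction. ∎

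## References

[Ba] M. Barz, *Logarithmic de Rham stacks and non-abelian Hodge theory*, arXiv:2512.04300.

[Bh] B. Bhatt, *Non-abelian $p$-adic Hodge theory and stacks*, arXiv:2611.13877.

[BL] B. Bhatt, J. Lurie, *Absolute prismatic cohomology*, arXiv:2201.06120.

[BO] P. Berthelot, A. Ogus, *Notes on crystalline cohomology*, Princeton University Press, 1978.

[BV] N. Borne, A. Vistoli, *Parabolic sheaves on logarithmic schemes*, Adv. Math. 231 (2012).

[Dr] V. Drinfeld, *Prismatization*, arXiv:2005.04746.

[F2] S. Fersi, *A topos-theoretic approach to the logarithmic Cartier transform*, arXiv:2609.27549.

[F3] S. Fersi, *Indexed logarithmic Cartier transform*, arXiv:2610.07543.

[F4] S. Fersi, *Lifting the local logarithmic Cartier transform modulo $p^n$*, arXiv:2611.20395.

[Ka] K. Kato, *Logarithmic structures of Fontaine–Illusie*, in Algebraic analysis, geometry, and number theory, Johns Hopkins University Press, 1989.

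[Ko] T. Koshikawa, *Logarithmic prismatic cohomology I*, arXiv:2007.14037.

[Lo] P. Lorenzon, *Indexed algebras associated to a log structure and a theorem of $p$-descent on log schemes*, Manuscripta Math. 101 (2000).

[OV] A. Ogus, V. Vologodsky, *Nonabelian Hodge theory in characteristic $p$*, Publ. Math. IHÉS 106 (2007).

[Oy] H. Oyama, *PD Higgs crystals and Higgs cohomology in characteristic $p$*, J. Algebraic Geom. 26 (2017).

[Pen] D. Pentland, *A prismatic Riemann–Hilbert correspondence*, arXiv:2610.20466.

[Pet] A. Petrov, *Non-decomposability of the de Rham complex and non-semisimplicity of the Sen operator*, arXiv:2302.11389.

[Sc] D. Schepler, *Logarithmic nonabelian Hodge theory in characteristic $p$*, arXiv:0802.1977.

[Sh] A. Shiho, *Notes on generalizations of local Ogus–Vologodsky correspondence*, J. Math. Sci. Univ. Tokyo 22 (2015).

[SSV] S. Sagave, T. Schürg, G. Vezzosi, *Derived logarithmic geometry I*, arXiv:1307.4246.

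[Te] G. Terentiuk, *Ogus–Vologodsky equivalence via stacks*, arXiv:2604.04317.

[Xu] D. Xu, *Lifting the Cartier transform of Ogus–Vologodsky modulo $p^n$*, Mém. Soc. Math. Fr. 163 (2019).
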